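# Conformally maximal metrics on surfaces: a short proof by duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Nadirashvili–Sire, Petrides and Karpukhin–Nadirashvili–Penskoi–Polterovich on metrics maximizing the $k$-th Laplace eigenvalue in a conformal class. The proof does not differentiate eigenvalues, construct a bubble tree, or quote a regularity theorem for harmonic maps. The equality $\Lambda_k(S^2)=8\pi k$, which earlier proofs import, is proved along the way.

## 1. Introduction

Let $(M,g)$ be a closed connected surface, orientable or not, with Laplace eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. Put
$$\Lambda_k=\Lambda_k(M)=\sup_{\tilde g\in[g]}\lambda_k(\tilde g)\operatorname{Area}(\tilde g).$$
A *maximal metric* for $\lambda_k$ is a conformal metric that attains this value and is smooth apart from finitely many conical singularities. Its eigenvalues are defined by the usual min-max formula.

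**Theorem** ([KNPP2, Theorem 1.1]).

(i) *There is a maximal metric for $\lambda_1$.*

(ii) *For every $k>1$, either $\Lambda_k=\Lambda_{k-1}+8\pi$, or $\Lambda_k>\Lambda_{k-1}+8\pi$ and there is a maximal metric for $\lambda_k$.*

### Previous proofs

The proofs in [NS1, NS2, P1, P2, KNPP2] construct a special maximizing sequence, prove convergence of its eigenfunctions, and analyse its bubbles. Later approaches are due to Karpukhin–Stern [KS1] (for $k=1,2$), Petrides [P3] and Vinokurov [V1].

The simplest proof I know is Vinokurov's recent one [V3]. Working with measures as in Kokarev [Kok], it takes a weak limit of an arbitrary maximizing sequence and shows that the limit is regular. A related regularity theorem is due to Ambrosio–Siclari [AS]. The proof in [V3] computes the Clarke subdifferential of an eigenvalue that may lie at the edge of the essential spectrum. It also relies on the regularity theory of harmonic maps into the Hilbert sphere [V2] and on the bubbling analysis of [V1].

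For general $k$, all these proofs obtain the constant $8\pi$ from the equality $\Lambda_k(S^2)=8\pi k$ of [KNPP1]. That result rests on the existence theory itself, the Calabi–Barbosa theory of harmonic spheres, and Ejiri's index theorem [E].

### What is new

I keep the outer scheme of [Kok, V3] and replace each difficult step by a short argument.

| Previously | Here |
|---|---|
| First variation of eigenvalues | Convex duality on a subspace of codimension $k$ (Lemma 1) |
| Regularity theory of harmonic maps | One difference quotient (Proposition 3) |
| Bubble tree and neck analysis | One localization inequality (Lemma 4) |
| Calabi–Barbosa theory and Ejiri's theorem | A dimension count (Proposition 6) |

Sections 2–5 prove the Theorem from two known lower bounds, which [KNPP2] and [V3] quote. Section 6 gives short proofs of these as well. The finiteness of $\Lambda_k$, due to Korevaar [Kor], also comes out of the argument.

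Besides standard functional analysis, linear elliptic theory and mod 2 degree, we use only Hersch's centring lemma and three textbook facts about vector bundles. These are stated where they are needed.

### Notation

We take $\Delta\ge0$ and write $E(u)=\int|\nabla u|^2$, also for vector-valued $u$. This quantity is conformally invariant. Measures are finite and nonnegative, and a function $V$ is identified with $V\,dv_g$. Set
$$Q_\mu(u)=E(u)-\int u^2\,d\mu .$$
The associated bilinear forms are written $E(u,v)$ and $Q_\mu(u,v)$.

For $U$ open, $\operatorname{ind}(\mu,U)$ is the supremum of the dimensions of subspaces of $C_c^\infty(U)$ on which $Q_\mu$ is negative definite. Put $\operatorname{ind}\mu=\operatorname{ind}(\mu,M)$. Directly from the definition, the index is superadditive over disjoint open sets and lower semicontinuous under weak-$*$ convergence of measures.

By min-max, $\lambda_k(Vg)\ge\lambda$ if and only if $\operatorname{ind}(\lambda V)\le k$. We have $\Lambda_0=0$, and for $k\geq 1$
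$$\Lambda_k=\sup\Big\{\int V:\ V\in C^\infty(M),\ V>0,\ \operatorname{ind}V\le k\Big\}.\tag{1}$$

Every point $p$ has *logarithmic cutoffs*. These are smooth functions $0\le\eta_n\le1$, equal to $1$ near $p$, with supports shrinking to $p$ and $E(\eta_n)\to0$. A *coordinate disc* is a round disc whose closure lies in a conformal chart.

## 2. Measures without atoms

**Lemma 1 (duality).** *Suppose $\Lambda_k<\infty$, and let $H\subset H^1(M)$ be a closed subspace of codimension at most $k$. There is $\Phi\in H^1(M;\ell^2)$, with all components in $H$, such that $|\Phi|\ge1$ a.e. and $E(\Phi)\le\Lambda_k$.*

*Proof.* If $1\in H$, take $\Phi$ constant. Otherwise $k\ge1$, and $\|u\|_{H^1}^2\le CE(u)$ on $H$ by Rellich's theorem. Let
$$K=\{|\Phi|^2:\ \Phi\in H^1(M;\ell^2)\text{ has components in }H,\ E(\Phi)\le\Lambda_k\}\subset L^1(M).$$
The maps $(\sqrt t\,\Phi,\sqrt{1-t}\,\Phi')$ show that $K$ is convex.

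The set $K$ is also compact. Expand $\Phi=\sum_{j\ge0}a_je_j$, with $a_j\in\ell^2$, in an orthonormal eigenbasis $(e_j)$ of $\Delta_g$. Then $\sum(1+\lambda_j(g))|a_j|^2\le C\Lambda_k$. Apply Gram–Schmidt to $a_0,a_1,\dots$, and replace $\Phi$ by its coordinates in the resulting orthonormal family. This preserves $|\Phi|$ and $E(\Phi)$, keeps the components in $H$, and arranges that $a_j\in\mathbb R^{j+1}$. Each coefficient now ranges in a bounded finite-dimensional set, and the tails of the series are uniformly small in $L^2$. So any sequence of such maps subconverges strongly in $L^2$ and weakly in $H^1$, which proves compactness.

Suppose $K$ misses the closed convex set $\{f\in L^1:f\ge1\}$. By Hahn–Banach there is $V\in L^\infty$ with
$$\max_{f\in K}\int Vf<\inf_{f\ge1}\int Vf .$$
This forces $V\ge0$, and then the right side is $\int V$. Since $K$ is compact, the strict inequality survives replacing $V$ by $e^{-t\Delta}V+t$ for small $t>0$. So we may assume that $V$ is smooth and positive, with $\int V=1$ and $c:=\max_{f\in K}\int Vf<1$.

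For $0\ne u\in H$ we have $\Lambda_ku^2/E(u)\in K$, so $\Lambda_k\int Vu^2\le cE(u)$. Hence the unit-area metric $Vg$ has $\lambda_k\ge\Lambda_k/c>\Lambda_k$, a contradiction. ∎

Separation arguments in this subject go back to Nadirashvili [N]; see also [KNPP2, AS]. There they are applied inside an eigenspace, after a first variation. The compactness of $K$ is an elementary form of the trace-class compactness used in [V2]. The next lemma is essentially from [V2].

**Lemma 2.** *Let $\mu$ have finite index and no atoms. Then every point has a neighbourhood $U$ with $\operatorname{ind}(\mu,U)=0$. The map $C^\infty(M)\to L^2(\mu)$ extends to a bounded trace map on $H^1(M)$. For $\Phi\in H^1(M;\ell^2)$, taking traces commutes with composition with Lipschitz functions $F:\ell^2\to\mathbb R$.*

*Proof.* Suppose every neighbourhood of $p$ supports a smooth $u$ with $Q_\mu(u)<0$. Since $\mu(\{p\})=0$, logarithmic cutoffs give $Q_\mu((1-\eta_n)u)\to Q_\mu(u)$. So $u$ can be chosen to vanish near $p$. Repeating this gives infinitely many such functions with disjoint supports, a contradiction.

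Now take a finite smooth partition $\sum\chi_i^2=1$ subordinate to these neighbourhoods. Then $\int u^2d\mu\le\sum E(\chi_iu)\le C\|u\|_{H^1}^2$, so the trace exists. On Lipschitz functions it is ordinary restriction, by mollification.

Finally, approximate $\Phi$ in $H^1$ by smooth maps $\Phi_n$ with finitely many components. Then $F(\Phi_n)\rightharpoonup F(\Phi)$ in $H^1$, while $F(\Phi_n)\to F(\operatorname{tr}\Phi)$ in $L^2(\mu)$. This proves the last claim. ∎

**Proposition 3.** *Suppose $\Lambda_k<\infty$. If $\mu$ has no atoms and $\operatorname{ind}\mu\le k$, then $\mu(M)\le\Lambda_k$. If equality holds and $k\ge1$, then $\mu=|\nabla\Phi|^2dv_g$ for a smooth harmonic map $\Phi:M\to S^n$, and $|\nabla\Phi|^2g$ is a maximal metric for $\lambda_k$.*

*Proof.* **Step 1: the inequality.** By Lemma 2, $Q_\mu$ is continuous on $H^1$. Let $N$ be a negative definite subspace of maximal dimension, and let $H$ be its $Q_\mu$-orthogonal complement. Then $H^1=N\oplus H$, $\dim N\le k$, and $Q_\mu\ge0$ on $H$.

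Take $\Phi$ from Lemma 1. Since $(1-|\Phi|)_+=0$ in $H^1$, Lemma 2 gives $|\Phi|\ge1$ $\mu$-a.e. Therefore
$$\mu(M)\le\int|\Phi|^2d\mu\le E(\Phi)\le\Lambda_k .$$

**Step 2: the case of equality.** Now $|\Phi|=1$ $\mu$-a.e., and every component $u$ of $\Phi$ has $Q_\mu(u)=0$. By Cauchy–Schwarz, $Q_\mu(u,\cdot)$ vanishes on $H$. It also vanishes on $N$, so
$$E(\Phi,Y)=\int\Phi\cdot Y\,d\mu\qquad\text{for all }Y\in H^1(M;\ell^2).\tag{2}$$

Let $\Psi=\Phi/\max(1,|\Phi|)$, so that $E(\Psi)\le E(\Phi)$. The map $Y=\Phi-\Psi$ vanishes $\mu$-a.e., so (2) gives $E(\Psi)=E(\Phi)+E(Y)$. Thus $Y$ is constant, hence zero, and $|\Phi|=1$ a.e. on $M$.

Taking $Y=f\Phi$ in (2), with $f$ smooth, gives $\int f|\nabla\Phi|^2=\int f\,d\mu$. So $\mu=V:=|\nabla\Phi|^2$, and $\Delta\Phi=V\Phi$ weakly.

**Step 3: $V\in L^2$.** This is a difference-quotient form of the stability and Bochner argument of [SU, KS2]. Work with the flat metric in a coordinate disc $U$ with $\operatorname{ind}(V,U)=0$. Fix $\eta\in C_c^\infty(U)$. For small $t$, let $\Phi^t,V^t$ be the translates by $t$ in the $x$-direction, and put
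$$w=\Phi^t-\Phi,\qquad s=\Phi^t+\Phi .$$
Then $w\cdot s=0$ and $w\cdot\Phi^t=-w\cdot\Phi=|w|^2/2$. Test $\Delta w=V^t\Phi^t-V\Phi$ against $\eta^2w$. Since $Q_V$ and $Q_{V^t}$ are nonnegative on $\eta|w|$,
$$E(w,\eta^2w)=\tfrac12\int(V+V^t)\eta^2|w|^2\le E(\eta|w|).$$
On expanding both sides the cross terms cancel, leaving
$$\int\eta^2\big(|\nabla w|^2-|\nabla|w||^2\big)\le\int|\nabla\eta|^2|w|^2 .$$
Because $s\perp w$ and $|s|\le2$, Bessel's inequality gives
$$|\nabla w|^2-|\nabla|w||^2\ge\tfrac14(s\cdot\partial_xw)^2=\tfrac14(w\cdot\partial_xs)^2\quad\text{a.e.}$$
As $t\to0$, we have $w/t\to\partial_x\Phi$ and $\partial_xs\to2\partial_x\Phi$ in $L^2_{\rm loc}$. Dividing by $t^2$ and applying Fatou's lemma along a subsequence, we get
$$\int\eta^2|\partial_x\Phi|^4\le\int|\nabla\eta|^2|\partial_x\Phi|^2 .$$
The same holds for $\partial_y$, so $V\in L^2(M)$.

**Step 4: the metric.** On the kernel of $Q_V$ we now have $\|u\|_{H^1}\le C\|u\|_{L^4}$, so this kernel is finite-dimensional. It contains the components of $\Phi$, so $\Phi$ takes values in a finite-dimensional sphere $S^n$. Linear elliptic regularity for $\Delta\Phi=|\nabla\Phi|^2\Phi$ gives in turn $\Phi\in W^{2,2}$, $\Phi\in W^{2,q}$ for all $q<\infty$, and $\Phi\in C^\infty$.

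Extend the dot product complex-bilinearly. In a conformal coordinate $z$ the equation reads
$$\Phi_{z\bar z}=-|\Phi_z|^2\Phi.\tag{3}$$
By the Koszul–Malgrange theorem [KM], the $(0,1)$-part of any connection on a complex vector bundle over a Riemann surface defines a holomorphic structure. Hence
$$\mathcal E=\{X\in\mathbb C^{n+1}:X\cdot\Phi=0\}$$
is a holomorphic bundle over the chart. Its holomorphic sections are those with $X_{\bar z}\in\mathbb C\Phi$, that is,
$$X_{\bar z}=-(X\cdot\Phi_{\bar z})\Phi.\tag{4}$$
By (3), $\Phi_z$ is holomorphic. Since $M$ is connected and $\Phi$ is nonconstant, $V$ has finitely many zeros. Near each, $V$ is $|z|^{2m}$ times a smooth positive function, for an integer $m\geq1$. These are conical singularities of $Vg$.

Finally, $\lambda:=\lambda_k(Vg)\ge1$ because $\operatorname{ind}V\le k$. Step 1 applied to $\lambda V$ gives $\lambda\le1$. The area of $Vg$ is $\Lambda_k$, so $Vg$ is maximal. ∎

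## 3. Atoms

**Lemma 4 (localization).** *Let $V\in C^\infty(M)$, let $U\subset M$ be open, and put $j=\operatorname{ind}(V,U)$. If $\chi\in C_c^\infty(U)$ and $|\chi|\le1$, then*
$$-Q_V(\chi)\le\Lambda_j(M).$$
*If $U$ is a coordinate disc, then also $-Q_V(\chi)\le\Lambda_j(S^2)$.*

*Proof.* Regard $U$ conformally as a subset of $M'=M$ or $M'=S^2$, respectively. We may assume $\Lambda_j(M')<\infty$.

By Rellich's theorem, $Q_V$ has a minimizer $\psi$ on $\{\psi\in H_0^1(U):|\psi|\le1\}$. For $f\in C^\infty(M')$ put
$$\nu(f)=-Q_V(\psi,f\psi)=\int_U f\,(V\psi^2-|\nabla\psi|^2)-\int_U\psi\,\nabla\psi\cdot\nabla f .$$
If $f\ge0$, then $(1-tf)\psi$ is a competitor for small $t>0$, so $\nu(f)\ge0$. Thus $\nu$ is a measure on $M'$. It has no atoms, since $\nu(\eta_n)\to0$ for logarithmic cutoffs at any point.

For $u\in C^\infty(M')$,
$$Q_V(u\psi)=\int\psi^2|\nabla u|^2+Q_V(\psi,u^2\psi)\le Q_\nu(u).$$
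So multiplication by $\psi$ maps any negative definite subspace for $Q_\nu$ injectively to one for $Q_V$ in $H_0^1(U)$. Hence $\operatorname{ind}\nu\le j$, and Proposition 3 gives
$$-Q_V(\chi)\le-Q_V(\psi)=\nu(M')\le\Lambda_j(M').\qquad∎$$

The proof does not use the sign of $V$. For $U=M$ and $\chi=1$ it recovers, on surfaces, the reduction of signed potentials to nonnegative ones due to Grigor'yan–Nadirashvili–Sire [GNS].

**Lemma 5 (splitting).** *Let $V_n>0$ be smooth, with $\operatorname{ind}V_n\le k$ and $V_n\rightharpoonup^*\mu$. If $m=\mu(\{p\})>0$, then for some $1\le j\le k$,*
$$m\le\Lambda_j(S^2)\qquad\text{and}\qquad\mu(M)-m\le\Lambda_{k-j}(M).$$

*Proof.* Fix $0<\delta<m$. Let $\chi_0$ be one minus a logarithmic cutoff at $p$, chosen so that
$$-Q_\mu(\chi_0)>\mu(M)-m-\delta .$$
Choose a coordinate disc $U\ni p$ whose closure misses $\operatorname{supp}\chi_0$. Then choose a logarithmic cutoff $\chi_1\in C_c^\infty(U)$ with
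$$-Q_\mu(\chi_1)>m-\delta>0 .$$
For large $n$, both inequalities hold with $V_n$ in place of $\mu$. Then $j=\operatorname{ind}(V_n,U)\ge1$ and $\operatorname{ind}(V_n,M\setminus\overline U)\le k-j$. Lemma 4 gives the two claims up to the error $\delta$. Let $\delta\to0$ along a sequence on which $j$ is constant. ∎

## 4. The sphere

The next bound follows from Ejiri's slightly stronger theorem [E]. Here is a direct proof. The use of the Birkhoff–Grothendieck splitting in index estimates goes back to Micallef–Moore [MM].

**Proposition 6.** *Every smooth harmonic map $\Phi:S^2\to S^n$ satisfies $E(\Phi)\le8\pi\operatorname{ind}V$, where $V=|\nabla\Phi|^2$.*

*Proof.* Write $S^2=\mathbb C\cup\{\infty\}$. If $f$ is smooth on $S^2$, then $f_z$ is smooth on $S^2$ and is $O(|z|^{-2})$ at infinity.

Let $W$ be the space of holomorphic sections of $\mathcal E$ over $S^2$ that vanish at $\infty$. Then $\Phi_z\in W$. For any global holomorphic section $X$, the function $X\cdot\Phi_z$ is holomorphic by (3) and (4), and it vanishes at $\infty$. So $X\cdot\Phi_z=0$. We will show that
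$$\dim_{\mathbb C}W\le2\operatorname{ind}V\qquad\text{and}\qquad\dim_{\mathbb C}W=E(\Phi)/4\pi .$$

**Step 1: negative directions.** Let $\mathcal S$ be the space of pairs $(X,u)$, where $X$ is a global holomorphic section of $\mathcal E$, $u\in C^\infty(S^2;\mathbb C)$, and
$$u_{\bar z}=X\cdot\Phi_{\bar z}.$$
Every $X$ occurs in such a pair, because every $(0,1)$-form on $S^2$ is $\bar\partial$-exact. Define
$$T=T(X,u)=X_z+u\Phi_z .$$
Then $T\cdot\Phi=-X\cdot\Phi_z=0$. Since $X_{\bar z}=-u_{\bar z}\Phi$, equation (3) gives
$$T_{\bar z}=-(u_{z\bar z}+|\Phi_z|^2u)\,\Phi .$$
So $T\in W$. Using $T_{\bar z}\cdot\overline X=0$ and $T\cdot\Phi_{\bar z}=-T_{\bar z}\cdot\Phi$, we find
$$|T|^2=(T\cdot\overline X)_{\bar z}+\bar u\,(u_{z\bar z}+|\Phi_z|^2u).$$
The first term integrates to zero over $\mathbb C$, since $T=O(|z|^{-2})$. Therefore
$$Q_V(\operatorname{Re}u)+Q_V(\operatorname{Im}u)=-4\int_{\mathbb C}|T|^2\,dx\,dy .$$
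Thus $(X,u)\mapsto u$ maps a complement of $\ker T$ injectively to a negative definite subspace for the Hermitian extension of $Q_V$. The complex index of this extension is $\operatorname{ind}V$. So $R=T(\mathcal S)$ satisfies $\dim_{\mathbb C}R\le\operatorname{ind}V$.

**Step 2: $W\subset R+zR$.** Given $X\in W$, choose $(X,u)\in\mathcal S$ with $u(\infty)=0$. The section $zX$ is holomorphic on $S^2$, so there is a pair $(zX,v)\in\mathcal S$. The function $zu-v$ is entire and bounded, hence constant. So $(zX,zu)\in\mathcal S$, and
$$X=T(zX,zu)-z\,T(X,u).$$
Hence $\dim W\le2\dim R\le2\operatorname{ind}V$.

**Step 3: the dimension of $W$.** By the Birkhoff–Grothendieck theorem [G], $\mathcal E$ splits holomorphically as a sum of line bundles $\bigoplus\mathcal O(a_i)$. Let $P=\bigoplus_{a_i>0}\mathcal O(a_i)$. The elements of $W$ take values in $P$ and span its fibres over $\mathbb C$, and $\dim W=\sum_{a_i>0}a_i=\deg P$.

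The Chern–Weil formula for a subbundle of a trivial Hermitian bundle reads
$$\deg P=\frac1\pi\int_{\mathbb C}\big(|A''|^2-|A'|^2\big)\,dx\,dy .$$
Here $A'X$ and $A''X$ are the components of $X_z$ and $X_{\bar z}$ orthogonal to $P$ in $\mathbb C^{n+1}$, and the norms are Hilbert–Schmidt norms.

For $X\in W$, the derivative $X_z=T-u\Phi_z$ lies in $P$, so $A'=0$. By (4), $A''X=-(X\cdot\overline{\Phi_z})\Phi$. Since $\Phi_z$ lies in $P$, this gives $|A''|=|\Phi_z|$. Thus
$$\dim W=\frac1\pi\int_{\mathbb C}|\Phi_z|^2\,dx\,dy=\frac{E(\Phi)}{4\pi}.\qquad∎$$

**Proposition 7.** *For all $k$, we have $\Lambda_k(S^2)\le8\pi k$, and $\Lambda_k(M)<\infty$ for every $M$.*

*Proof.* For the sphere we use induction on $k$, the case $k=0$ being trivial. Take a maximizing sequence $V_n$ in (1). Hersch's lemma [H] says that a smooth positive measure on $S^2\subset\mathbb R^3$ can be moved by a Möbius transformation to one with centre of mass $0$. So we may assume that every $V_n$ is centred.

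Suppose $\int V_n\to\infty$. A subsequence of $V_n/\int V_n$ converges to a centred probability measure, whose support must contain two points. Take cutoffs $\chi_1,\chi_2$ in disjoint coordinate discs around these points. Then $-Q_{V_n}(\chi_i)\to\infty$. By Lemma 4 and the induction hypothesis, $V_n$ eventually has index at least $k$ on each disc. This contradicts $\operatorname{ind}V_n\le k$.

So $\Lambda_k(S^2)<\infty$. A subsequence of $V_n$ converges to a centred measure $\mu$ of mass $\Lambda_k(S^2)$ and index at most $k$.

If $\mu$ has no atoms, Propositions 3 and 6 give $\mu(S^2)\le8\pi k$. If $\mu$ has an atom of mass $m$, then $m<\mu(S^2)$ because $\mu$ is centred. Since $\Lambda_0=0$, the integer $j$ in Lemma 5 satisfies $1\le j\le k-1$. By induction, $\mu(S^2)\le8\pi j+8\pi(k-j)=8\pi k$.

For general $M$, fix a finite smooth partition $\sum\chi_i^2=1$ subordinate to coordinate discs. If $\operatorname{ind}V\le k$, Lemma 4 gives
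$$\int V=\sum_i\big(E(\chi_i)-Q_V(\chi_i)\big)\le\sum_i\big(E(\chi_i)+8\pi k\big).\qquad∎$$

## 5. Proof of the Theorem

We use two known lower bounds, both proved in Section 6.

**(A)** (Colbois–El Soufi [CE]) $\Lambda_k\ge\Lambda_{k-1}+8\pi$ for $k\ge2$.

**(B)** (Petrides [P1]) $\Lambda_1>8\pi$ unless $M$ is conformally the round sphere.

The round sphere has $\lambda_1\cdot\operatorname{Area}=8\pi$, so (A) also holds for $k=1$. With Proposition 7, this gives $\Lambda_k(S^2)=8\pi k$.

Let $k\ge1$. By Proposition 7, a maximizing sequence in (1) subconverges to a measure $\mu$ with $\mu(M)=\Lambda_k$ and $\operatorname{ind}\mu\le k$.

If $\mu$ has no atoms, Proposition 3 provides a maximal metric. If $\mu$ has an atom, then Lemma 5, Proposition 7 and (A) give, for some $1\le j\le k$,
$$\Lambda_k\le\Lambda_{k-j}+8\pi j\le\Lambda_{k-1}+8\pi .$$
So a maximal metric exists whenever $\Lambda_k>\Lambda_{k-1}+8\pi$. Together with (A), this proves (ii). By (B) it also proves (i), unless $M$ is conformally the round sphere. In that case the round metric is maximal. ∎

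## 6. The two lower bounds

### Proof of (A)

Let $V>0$ be smooth with $\lambda_{k-1}(Vg)=1$. Then $\int Vv^2\le E(v)$ on a subspace $H\subset H^1$ of codimension $k-1$. In a fixed conformal chart put
$$D=\{|z|<r\},\qquad B=\frac{8r^4}{(r^4+|z|^2)^2}\,dx\,dy,\qquad\beta=\eta(z/r)B .$$
Here $0\le\eta\le1$ is smooth, compactly supported in the unit disc, and equal to $1$ near $0$. The measure $B$ is twice the area measure of a unit round metric on $\mathbb C\cup\{\infty\}$. So $\int f^2dB\le E(f)$ whenever $\int f\,dB=0$. Also $\beta(M)\to8\pi$ as $r\to0$.

Write $u\in C^\infty(M)$ as $u=v+w$, with $w\in H_0^1(D)$ and $v$ harmonic in $D$. Then $E(u)=E(v)+E(w)$. Impose the $k$ linear conditions
$$v\in H,\qquad\int_{\mathbb C}(w+v(0))\,dB=0 .$$
In $L^2(V)\oplus L^2(\beta)$, decompose
$$(u,u)=\big(v,\ w+v(0)\big)+\big(w,\ v-v(0)\big).$$
The first term has squared norm at most $E(v)+E(w)=E(u)$. By Poincaré's inequality for $w$ and the Fourier expansion of $v$ in $D$, the second has squared norm at most
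$$Cr^2E(w)+E(v)\int_D|z/r|^2\,dB\le C r^2\log(1/r)\,E(u).$$
So the smooth conformal metric with area measure $V+\beta$ has $\lambda_k\ge1-o(1)$. Hence $\Lambda_k\ge\int V+8\pi$. Take the supremum over $V$. ∎

### Proof of (B)

Assume that $M$ is not conformally the round sphere.

**Step 1.** *There are a coordinate disc $D=\{|z|<1\}$ and a constant $\kappa<1$ such that*
$$8\pi|c_1(u)|^2\le\kappa E(u)\qquad\text{for all real }u\in H^1(M),\tag{5}$$
*where $c_n(u)=\frac1{2\pi}\int_{\partial D}u\,e^{-in\theta}d\theta$.*

Take a conformal coordinate $z$ centred at a point $p$. There is a harmonic function $F:M\setminus\{p\}\to\mathbb C$ with $F-1/z$ smooth at $p$. Indeed, for a radial cutoff $\eta$, the function $\Delta(\eta/z)$, extended by zero at $p$, is smooth and has integral zero.

Near $p$, write $F=1/z+h_1+\bar h$, with $h_1,h$ holomorphic and $h(0)=0$. Take $(1/z+h_1)^{-1}$ as the new coordinate, and then rescale both the coordinate and $F$. We obtain $F=1/z+\bar h$, with $|h'|<1$ on $\overline D$.

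Define $G=F$ outside $D$ and $G=\overline{z+h}$ in $D$. Then $G$ is continuous, and harmonic off $\partial D$. Green's formula gives
$$\int_M\nabla G\cdot\nabla u=4\pi c_1(u).$$
Taking $u=G$ gives $\int\nabla G\cdot\nabla G=0$. So $\operatorname{Re}G$ and $\operatorname{Im}G$ are $E$-orthogonal and have equal energy. Taking $u=\overline G$ gives $E(G)=4\pi\kappa$, where $\kappa:=1+h'(0)$. In particular $\kappa$ is real and positive. Bessel's inequality now gives (5).

It remains to show that $\kappa<1$. The map $G|_D$ is an anticonformal embedding, and $G:M\to\mathbb C$ has degree zero mod 2. Hence $G(D)\subset G(M\setminus D)$. Since $|\nabla G|^2\ge2|\det dG|$, the area formula gives
$$4\pi\kappa=E(G)\ge4\operatorname{Area}G(D)=4\int_D|1+h'|^2\ge4\pi\kappa^2 .$$
So $\kappa\le1$, and $\kappa=1$ forces $h=0$.

Suppose $h=0$. If $M$ is orientable, orient it by $z$. By unique continuation $F$ is meromorphic with one simple pole, so $M$ is conformally the sphere, contrary to assumption. If $M$ is not orientable, the lift of $F$ to the connected orientation cover is holomorphic near one lift of $p$ and antiholomorphic near the other. This contradicts unique continuation. So $\kappa<1$.

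**Step 2.** Write $z=e^{t-L+i\theta}$ on $\overline D$, where $L>0$ and $t\le L$. Put $\tau=\tanh L$ and $a=(1-\tau^2)/\tau$. Choose $L$ so large that $2a\le1-\kappa$. The measure
$$\mu=2\operatorname{sech}^2t\,dt\,d\theta\big|_D+a\,d\theta\big|_{\partial D}$$
has no atoms, and its mass is $2\pi(2+\tau+1/\tau)>8\pi$. By Proposition 3, it suffices to show that $\operatorname{ind}\mu\le1$.

Let $u\in C^\infty(M)$, write $u=\sum u_n(t)e^{in\theta}$ in $D$, and impose the single condition $u_0(0)=0$. The functions
$$q_n(t)=|n|-\frac{\operatorname{sech}^2t}{|n|-\tanh t}$$
satisfy $q_n'+q_n^2=n^2-2\operatorname{sech}^2t$. Therefore
$$|u_n'|^2+(n^2-2\operatorname{sech}^2t)|u_n|^2=|u_n'-q_nu_n|^2+(q_n|u_n|^2)' .$$
The only pole, that of $q_0$ at $t=0$, is cancelled by our condition. Also $q_n|u_n|^2\to0$ as $t\to-\infty$. Integrating and summing over $n$ gives
$$Q_\mu(u)\ge\int_{M\setminus D}|\nabla u|^2+2\pi\sum_n\big(q_n(L)-a\big)|c_n(u)|^2 .$$
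Here $q_0(L)=a$, $q_{\pm1}(L)=-\tau$, and $q_n(L)\ge|n|-a$ for $|n|\ge2$.

Let $\hat u$ equal $u$ outside $D$ and be its harmonic extension inside $D$. Then
$$E(\hat u)=\int_{M\setminus D}|\nabla u|^2+2\pi\sum_n|n|\,|c_n(u)|^2 .$$
Comparing coefficients and applying (5) to $\hat u$, we obtain
$$Q_\mu(u)\ge(1-2a)E(\hat u)-8\pi|c_1(u)|^2\ge(1-2a-\kappa)E(\hat u)\ge0 .$$
So $\operatorname{ind}\mu\le1$. ∎
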